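\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sys}{\mathfrak S}
\newcommand{\cl}{\mathbf a}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}

\numberwithin{equation}{section}
\newtheorem{innertheorem}{Theorem}
\newenvironment{maintheorem}[1]
 {\renewcommand\theinnertheorem{#1}\innertheorem}{\endinnertheorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition*}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Systolic volume: two short proofs]{Systolic volume of homology classes:\\ two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Babenko and Balacheff showed that the systolic volume of a homology class is attained by every normal admissible representation, and that the systolic volume of its $k$-th multiple is $O(k/\ln k)$. We give short proofs of both theorems which use only classical topology.
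\end{abstract}

\maketitle

\section{Introduction}

Consider a finitely presentable group $G$ and a class $\cl\in H_m(G,\Z)$. The systolic volume of $\cl$ measures how much volume is needed to carry this class when loops that are non-trivial in $G$ must have length at least one. We start with the definitions.

A \emph{pseudomanifold} of dimension $m$ is a finite simplicial complex which is the union of its $m$-simplices, in which each $(m-1)$-simplex is a facet of exactly two $m$-simplices, and in which any two $m$-simplices are joined by a \emph{gallery}, that is, a sequence of $m$-simplices each sharing a facet with the next. An oriented pseudomanifold $X$ with a map $f:X\to K(G,1)$ is a \emph{geometric cycle}, and it represents the class $f_*[X]$. The cycle is \emph{normal} if $\pi_1(X)\to G$ is onto. It is \emph{admissible} if $\pi_1(X\setminus\Sigma)\to\pi_1(X)$ is onto, where $\Sigma$ is the set of points at which $X$ is not a topological manifold.

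A \emph{polyhedral metric} $g$ on $X$ consists of Riemannian metrics on the simplices of a subdivision, agreeing on common faces. We write $\sys_f(X,g)$ for the infimum of the lengths of the loops with non-contractible image under $f$. The next definition is Gromov's \cite[Section 6]{Gro83}, with the systole scaled to one.

\begin{definition*}
The systolic volumes of $(X,f)$ and of $\cl$ are
$$
\Sys_f(X)=\inf\{\vol(X,g)\mid \sys_f(X,g)\ge1\},\qquad
\Sys(G,\cl)=\inf_{f_*[X]=\cl}\Sys_f(X).
$$
\end{definition*}

We reprove the two main general results of Babenko and Balacheff \cite{BB15} on this invariant, keeping their numbering. The first says that the infimum over cycles is attained. The hypothesis $m\geq3$ is the one under which it is proved there, see \cite[Proposition 2.4]{BB15}.

\begin{maintheorem}{I}\label{th:min}
Let $G$ be finitely presentable and $m\ge3$. Every $\cl\in H_m(G,\Z)$ is represented by a normal admissible geometric cycle, and every such representative $(X,f)$ satisfies
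$$
\Sys_f(X)=\Sys(G,\cl).
$$
\end{maintheorem}

For manifolds, the equality goes back to Babenko \cite{Bab06} and Brunnbauer \cite{Bru08}. In \cite{BB15}, existence is deduced from bordism with singularities and the structure of the complex cobordism ring. The equality is obtained from Hopf's trick, a cell-by-cell extension principle for metrics, and further results of \cite{Bab06}.

In section \ref{sec:min} we observe that the usual gluing of the simplices of a cycle is already admissible. For the equality we keep Babenko's strategy: map $X$ onto a competing cycle enlarged by cells of lower dimension, and pull back a metric. The map comes from one computation of classical obstruction theory, which we write out. The metric is given by a single formula.

The second result bounds the systolic volume of multiples.

\begin{maintheorem}{III}\label{th:mult}
Let $G$ be finitely presentable, $m\ge3$ and $\cl\in H_m(G,\Z)$. There is a constant $C(G,\cl)$ such that, for all integers $k\ge1$,
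$$
\Sys(G,k\cl)\le C(G,\cl)\,\frac{k}{\ln(1+k)}.
$$
Consequently $\Sys(G,k\cl)/k$ tends to $0$.
\end{maintheorem}

The idea of joining copies of a cycle by short tubes along a graph of large girth is due to Babenko and Balacheff \cite{BB05,BB15}. Their proof uses the regular graphs of Erd\H os and Sachs \cite{ES63} and a case analysis of shortest loops in a cubical complex. Babenko and Sabourau \cite{BS24} later obtained the sharp order $k/(\ln k)^m$ from Gaifullin's universal realization of cycles and systolic estimates for groups. We do not recover that improvement.

Our proof, in section \ref{sec:mult}, is independent of Theorem \ref{th:min} and makes two changes to the tube construction. First, the tubes respect the colouring of a barycentric subdivision, a classical device which is also the starting point of \cite{Gai07}. Barycentric coordinates then become global functions, and one linear homotopy pushes any short loop into a graph. Second, we allow $O(\sqrt k)$ simplices to receive no tube. The graph then need not be regular, and it is enough to add edges greedily, which is the easy first step of arguments of Erd\H os--Sachs type.

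\section{Admissible cycles and the minimum of the systolic volume}\label{sec:min}

In this section $m\ge3$. Theorem \ref{th:min} splits into two statements.

\begin{proposition}\label{prop:min}
If $(X,f)$ and $(Y,h)$ represent the same class and $(X,f)$ is normal and admissible, then $\Sys_f(X)\le\Sys_h(Y)$.
\end{proposition}

\begin{proposition}\label{prop:exist}
Every class in $H_m(G,\Z)$ has a normal admissible representative.
\end{proposition}

Besides the Hurewicz theorem, we use two classical facts.
\begin{itemize}
\item A connected $m$-manifold stays connected when a closed subset of dimension at most $m-2$ is removed \cite[Chapter IV]{HW41}.
\item A map of finite complexes which is simplicial on a subcomplex $A$ is homotopic, relative to $A$, to a map which is simplicial for a subdivision of the source leaving $A$ unchanged \cite{Zee64}.
\end{itemize}

\subsection{Two lemmas}

The first lemma is a form of Hopf's degree theorem; compare \cite[Section 2]{Bru08}.

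\begin{lemma}\label{lem:map}
Let $K$ be a simplicial complex of type $K(G,1)$ and $f:X\to K$ a normal admissible cycle. Let $y_1,\dots,y_n$ be oriented $m$-simplices of $K$ whose sum is a cycle in the class $f_*[X]$. After subdivision of $X$, the map $f$ is homotopic to a simplicial map $\varphi$ which sends $n$ of the $m$-simplices onto $y_1,\dots,y_n$ respectively, and all the others into $K^{(m-1)}$.
\end{lemma}

\begin{proof}
We may assume that $f$ is simplicial and that $X$ has $s\ge n$ simplices of dimension $m$. Pull back the universal cover $\widetilde K$ to a $G$-cover $\widehat X$ of $X$, with its equivariant map $\hat f:\widehat X\to\widetilde K$. The manifold $X\setminus\Sigma$ is connected, and by hypothesis its fundamental group maps onto $G$. Its preimage in $\widehat X$ is therefore a connected manifold, which stays connected when the $(m-2)$-skeleton is removed. Hence \emph{any two $m$-simplices of $\widehat X$ are joined by a gallery}.

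The complex $Z=\widetilde K^{(m-1)}$ is $(m-2)$-connected, and in particular simply connected. By the Hurewicz theorem, maps $S^{m-1}\to Z$ are classified up to homotopy by the $G$-module $M=H_{m-1}(Z)$ of simplicial $(m-1)$-cycles of $\widetilde K$.

Choose lifts $\sigma_1,\dots,\sigma_s$ of the oriented $m$-simplices of $X$ and lifts $\tilde y_j$ of the $y_j$, and put $\tilde y_j=0$ for $j>n$. To an equivariant map $u:\widehat X^{(m-1)}\to Z$ which equals $\hat f$ on $\widehat X^{(m-2)}$, associate
$$
c(u)=\big([u|_{\partial\sigma_1}],\dots,[u|_{\partial\sigma_s}]\big)\in M^s .
$$
Starting from the restriction of $\hat f$, we shall modify $u$ until
\begin{equation}\label{eq:goal}
c(u)=(\partial\tilde y_1,\dots,\partial\tilde y_s).
\end{equation}

Let $x\in M$, and suppose that $\alpha\sigma_i$ and $\beta\sigma_j$ are the two simplices adjacent to a facet $\tau$, where $\alpha,\beta\in G$. Pinch off a sphere from the interior of $\tau$, map it to $Z$ with class $x$, and repeat this equivariantly on the translates of $\tau$. The two simplices induce opposite orientations on $\tau$. So, with $\tau$ oriented by the first, the effect on $c(u)$ is to add $\alpha^{-1}x$ to the $i$-th coordinate and subtract $\beta^{-1}x$ from the $j$-th.

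When this is done along a gallery, the intermediate changes cancel. The same effect can thus be obtained for arbitrary $\alpha,\beta,i,j$. In particular we can transfer any $x$ from one coordinate to another, and we can add any $\alpha x-x$ to a coordinate. To achieve \eqref{eq:goal}, it therefore suffices that
\begin{equation}\label{eq:diff}
\sum_j\partial\hat f_\#\sigma_j-\sum_j\partial\tilde y_j
\end{equation}
be a sum of elements $\alpha x-x$ with $x\in M$. By hypothesis $f_\#[X]-\sum y_j=\partial b$ for some chain $b$ of $K$. Lift $b$ to a chain $\tilde b$. Then $\sum\hat f_\#\sigma_j-\sum\tilde y_j-\partial\tilde b$ projects to zero in $K$, so it is a sum of chains $\alpha w-w$. Its boundary is \eqref{eq:diff}, which thus has the required form.

Now assume \eqref{eq:goal}. For $j>n$, the map $u$ extends to a map $\sigma_j\to Z$. For $j\le n$, take a smaller concentric simplex $D_j\subset\sigma_j$ and map it affinely onto $\tilde y_j$, preserving orientation. The maps on $\partial\sigma_j$ and $\partial D_j$ are homotopic in $Z$, so they extend to a map of the shell between them into $Z$. Extending equivariantly and passing to the quotient gives $\varphi:X\to K$. It agrees with $f$ on the $1$-skeleton, so it is homotopic to $f$ because $K$ is aspherical. Finally, apply relative simplicial approximation, with target $K^{(m-1)}$, to the complement of the interiors of the $D_j$.
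\end{proof}

The second lemma takes the place of the extension principle of \cite{Bab06}. A \emph{semi-metric} is defined like a polyhedral metric, with positive semi-definite forms. A subcomplex is \emph{full} if it contains every simplex whose vertices it contains.

\begin{lemma}\label{lem:metric}
Let $Y$ be a full subcomplex of a finite complex $L$, and $g$ a polyhedral metric which is smooth on the simplices of $Y$. Then $g$ extends to a semi-metric $q$, smooth on the simplices of $L$, such that every loop of $q$-length less than $1$ is contractible or freely homotopic to a loop in $Y$ of $g$-length less than $1$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_\nu$ be the barycentric coordinates of the vertices outside $Y$, and let $t$ be their sum. Since $Y$ is full, deleting these coordinates and rescaling the others defines a deformation retraction $r:\{t<1\}\to Y$. Choose a smooth function $\chi\ge0$ equal to $1$ on $[0,\frac12]$ and to $0$ near $1$, and set
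$$
q=\chi(t)\,r^*g+4\nu^2\,(dx_1^2+\dots+dx_\nu^2).
$$
Let $\gamma$ be a loop of $q$-length less than $1$. If some $x_i$ is positive all along $\gamma$, then $\gamma$ lies in the open star of a vertex and is contractible. Otherwise each $x_i$ vanishes somewhere on $\gamma$, and so is at most $1/(2\nu)$ everywhere on $\gamma$. Then $t\le\frac12$ and $q\ge r^*g$ along $\gamma$, and $r\circ\gamma$ is the required loop.
\end{proof}

\subsection{Minimality}

We prove Proposition \ref{prop:min}. Let $g$ be a metric on $Y$ with $\sys_h(Y,g)\ge1$. After subdivision and homotopy, $g$ is smooth on simplices and $h$ is a simplicial map to a simplicial $K(G,1)$. Replace the target by the simplicial mapping cylinder $K$ of $h$ (see \cite[Section 2.C]{Hat02}), and subdivide barycentrically. Now $h$ is the inclusion of a full subcomplex.

Lemma \ref{lem:map}, applied to the oriented $m$-simplices of $Y$, gives $\varphi:X\to K$. Lemma \ref{lem:metric} gives a semi-metric $q$ on $L=\varphi(X)\supset Y$, for which all loops of length less than $1$ are contractible in $K$. Fix a polyhedral metric $g_0$ on $X$ and put
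$$
g_\varepsilon=\varphi^*q+\varepsilon g_0,\qquad\varepsilon>0 .
$$
The map $\varphi$ does not increase lengths and is homotopic to $f$, so $\sys_f(X,g_\varepsilon)\ge1$. The form $\varphi^*q$ is degenerate on every $m$-simplex sent into $K^{(m-1)}$, and the remaining $m$-simplices correspond bijectively and isometrically to those of $Y$. Hence $\vol(X,g_\varepsilon)\to\vol(Y,g)$ as $\varepsilon\to0$. This gives $\Sys_f(X)\le\vol(Y,g)$, and we take the infimum over $g$. \qed

\subsection{Existence of admissible representatives}

We prove Proposition \ref{prop:exist}. Represent the class by a sum of oriented $m$-simplices of a simplicial $K(G,1)$, with repetitions allowed. Take one disjoint simplex for each term, pair off the facets which cancel in the boundary, and glue each pair, as in \cite[Section 2.1]{Hat02}. This gives an oriented complex $P$ with a map to $K(G,1)$ carrying the class. Each simplex embeds in $P$, so the barycentric subdivision of $P$ is a simplicial complex. Let $S$ be the union of the original faces of dimension at most $m-2$. It contains all non-manifold points.

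Let $U$ be the open star of a vertex $p$ of the subdivision. All identifications come from gluing facets, so the original $m$-simplices containing $p$ are linked to one another through facets containing $p$. Thus $U\setminus S$ is path-connected; this is the property called normality in \cite{GM80}. Moreover $U$ is contractible and $P\setminus S$ is dense.

Given a path with ends outside $S$, cut it into arcs lying in such stars, move the cutting points off $S$, and replace each arc by one in the corresponding $U\setminus S$. The new path is homotopic to the old one and avoids $S$. Hence the components of $P$ are admissible pseudomanifolds.

Form their connected sum at manifold points (take a sphere if $P$ is empty), mapping the necks to paths in $K(G,1)$. Deform the map so that a ball goes to the base point. In this ball, add one summand $S^1\times S^{m-1}$ for each element of a finite generating set of $G$, and map it to that generator through the factor $S^1$. These operations preserve the homology class and, by van Kampen's theorem, admissibility. The resulting cycle is normal. \qed

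\section{Multiples of a class}\label{sec:mult}

We prove Theorem \ref{th:mult} with an explicit constant. Let
$$
\Delta=\{x\in\R^{m+1}\mid x_i\ge0,\ x_0+\dots+x_m=m+1\}
$$
carry the Euclidean metric. Denote its vertices by $e_0,\dots,e_m$, its volume by $V_m$, and the $(m-1)$-volume of its boundary by $A_m$.

\begin{theorem}\label{th:explicit}
Let $m\ge2$, and let $\cl$ be represented by a geometric cycle $(X,f)$ whose barycentric subdivision has $d$ simplices of dimension $m$. For all $k\ge1$,
$$
\Sys(G,k\cl)\le\big(A_m\,d\ln d+V_m\,d^2\big)\,\frac{k}{\ln(1+k)} .
$$
\end{theorem}

\subsection{Construction of the cycle}

Subdivide $X$ barycentrically, and give the barycentre of each $i$-dimensional face the colour $i$. Sending the vertex of colour $i$ to $e_i$ identifies every $m$-simplex with $\Delta$, and these identifications agree on common faces. Call an $m$-simplex \emph{positive} if its identification preserves orientation, and \emph{negative} otherwise. Crossing the facet opposite to the colour $0$ is an involution which changes the sign, so there are $d/2$ simplices of each sign.

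Fix an integer $N\ge1$ and take disjoint copies $X_1,\dots,X_k$ of $X$. We form disjoint pairs, each made of a positive and a negative simplex. We record a pair taken from $X_v$ and $X_w$ as an edge $vw$ of a graph $\Gamma$ on $\{1,\dots,k\}$. The rules are as follows.
\begin{enumerate}
\item For each $v<k$, pair a positive simplex of $X_v$ with a negative one of $X_{v+1}$.
\item As long as possible, pair two unpaired simplices of opposite signs whose copies are at distance at least $N$ in the current graph.
\end{enumerate}
The final graph $\Gamma$ is connected. \emph{Every cycle of $\Gamma$ has more than $N$ edges}, because the last of its edges to be added was added by rule (2).

For each pair $(\sigma^+,\sigma^-)$, remove the two open simplices and insert a \emph{tube}
$$
\partial\Delta\times[0,1/N],
$$
attaching its ends to $\partial\sigma^+$ and $\partial\sigma^-$ according to the colours. Call the result $Y$. Each tube is a connected sum or a handle, and it is compatible with the orientations since the two signs are opposite. As $\Gamma$ is connected, $Y$ is an oriented pseudomanifold once the tubes are triangulated.

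Define a map $Y\to X$ which is the natural one outside the tubes. Along the first third of a tube, shrink $\partial\sigma^+$ radially to the barycentre of $\sigma^+$. Along the second third, follow a polygonal path to the barycentre of $\sigma^-$. Along the last third, expand radially to $\partial\sigma^-$. A generic point of $X$ has one preimage for each copy, always of positive sign. So this map has degree $k$, and its composition with $f$ represents $k\cl$.

Let $g$ be the metric on $Y$ for which the unpaired simplices are isometric to $\Delta$ and the tubes have the product metric.

\subsection{The systole}

\begin{lemma}\label{lem:sys}
Every loop of length less than $1$ in $(Y,g)$ is contractible.
\end{lemma}

\begin{proof}
All gluings respect colours, so the coordinates $x_0,\dots,x_m$ of $\Delta$ and $\partial\Delta$ define $1$-Lipschitz functions on the whole of $Y$. At a given point of the loop, some $x_i$ is at least $1$. The entire loop then lies in $\{x_i>0\}$.

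On this set, apply the homotopy $x\mapsto(1-s)x+se_i$, $0\le s\le1$, leaving the coordinate in $[0,1/N]$ unchanged on the tubes. It is well defined because every face of $\Delta$ meeting $\{x_i>0\}$ contains $e_i$, and it does not increase lengths. It pushes the loop into the graph $\Gamma_i$ formed by the vertices of colour $i$ and the segments $\{e_i\}\times[0,1/N]$.

There is exactly one such segment in each tube, so the natural map $\Gamma_i\to\Gamma$ is injective on edges. The image of a cycle of $\Gamma_i$ thus contains a cycle of $\Gamma$. Hence every cycle of $\Gamma_i$ has more than $N$ edges, and so length greater than $1$. Our loop is therefore contractible in $\Gamma_i$.
\end{proof}

\subsection{The volume}

There are at most $dk/2$ tubes, each of volume $A_m/N$. Suppose that a positive simplex of some $X_v$ is left unpaired. Since rule (2) no longer applies, all unpaired negative simplices lie in copies at distance less than $N$ from $v$. The vertices of $\Gamma$ have degree at most $d$, so there are at most $1+d+\dots+d^{N-1}\le d^N$ such copies, each with $d/2$ negative simplices. Equally many simplices of each sign are unpaired, so at most $d^{N+1}$ are unpaired in all. By Lemma \ref{lem:sys},
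$$
\Sys(G,k\cl)\le\vol(Y,g)\le A_m\frac{dk}{2N}+V_m\,d^{N+1}.
$$
Taking $N=\lceil\ln(1+k)/(2\ln d)\rceil$ gives
$$
\Sys(G,k\cl)\le A_m\,d\ln d\,\frac{k}{\ln(1+k)}+V_m\,d^2\sqrt{1+k}.
$$
Finally $\sqrt{1+k}\le k/\ln(1+k)$, which for $1+k=e^{2u}$ is the inequality $u\le\sinh u$. This proves Theorem \ref{th:explicit}, and with it Theorem \ref{th:mult}. \qed

\begin{remark}
Lemma \ref{lem:sys} bounds the absolute systole of $Y$, and $Y$ maps with degree one onto the connected sum $\#_kX$ produced by rule (1). If $X$ is admissible and $m\ge3$, Proposition \ref{prop:min} for the group $\pi_1(\#_kX)$ shows that the systolic volume of $\#_kX$ obeys the same bound. For such $X$, and in particular for manifolds, this recovers the $O(k/\ln k)$ estimate of \cite[Theorem 5.4]{BB15}.
\end{remark}

\begin{thebibliography}{Bab06}

\bibitem[Bab06]{Bab06} I. Babenko, \emph{Topologie des systoles unidimensionnelles}, Enseign. Math. (2) \textbf{52} (2006), 109--142.

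\bibitem[BB05]{BB05} I. Babenko and F. Balacheff, \emph{G\'eom\'etrie systolique des sommes connexes et des rev\^etements cycliques}, Math. Ann. \textbf{333} (2005), 157--180.

\bibitem[BB15]{BB15} I. Babenko and F. Balacheff, \emph{Systolic volume of homology classes}, Algebr. Geom. Topol. \textbf{15} (2015), 733--767; arXiv:1009.2835.

\bibitem[BS24]{BS24} I. Babenko and S. Sabourau, \emph{Volume entropy semi-norm and systolic volume semi-norm}, J. Eur. Math. Soc. \textbf{26} (2024), 4393--4439.

\bibitem[Bru08]{Bru08} M. Brunnbauer, \emph{Homological invariance for asymptotic invariants and systolic inequalities}, Geom. Funct. Anal. \textbf{18} (2008), 1087--1117.

\bibitem[ES63]{ES63} P. Erd\H os and H. Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe \textbf{12} (1963), 251--257.

\bibitem[Gai07]{Gai07} A. Gaifullin, \emph{Explicit construction of manifolds realizing the prescribed homology classes}, arXiv:0712.1709.

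\bibitem[GM80]{GM80} M. Goresky and R. MacPherson, \emph{Intersection homology theory}, Topology \textbf{19} (1980), 135--162.

\bibitem[Gro83]{Gro83} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. \textbf{18} (1983), 1--147.

\bibitem[Hat02]{Hat02} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HW41]{HW41} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem[Zee64]{Zee64} E. C. Zeeman, \emph{Relative simplicial approximation}, Proc. Cambridge Philos. Soc. \textbf{60} (1964), 39--43.

\end{thebibliography}

\end{document}
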